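\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\title[Extension from curves in convex domains]{Bounded and $L^q$ extension of holomorphic functions from singular curves in arbitrary convex domains of $\cc^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holomorphic extension, singular curves, convex domains, divided differences, integral representations}

\begin{document}

\begin{abstract}
Let $D$ be any bounded convex domain of $\cc^2$ and let $X$ be any complex curve in a neighborhood of $\overline D$. We prove that a holomorphic function on $X\cap D$ has a bounded holomorphic extension to $D$ if and only if its scaled divided differences, up to a fixed order, are bounded. We obtain the corresponding characterization for $L^q(D)$, $0<q<\infty$. No smoothness, finite type or transversality is assumed, and the extension is given by a linear operator.
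\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a bounded pseudoconvex domain and $X$ an analytic set defined near $\overline D$. We are concerned with describing the restrictions to $X\cap D$ of the holomorphic functions in $L^q(D)$, above all for $q=\infty$.

For a transversal submanifold of a strictly pseudoconvex domain, Henkin \cite{He} showed that all bounded holomorphic functions extend boundedly. Amar \cite{Am} dispensed with transversality and Cumenge \cite{Cu} obtained integral estimates. Submanifolds of smooth convex domains of finite type were studied by Diederich and Mazzilli \cite{DM2}, Alexandre \cite{Al} and Jasiczak \cite{Ja}, and subvarieties of analytic polyhedra by Adachi, Andersson and Cho \cite{AAC}. Andersson \cite{An2} treated non-reduced subvarieties of strictly pseudoconvex domains, under conditions at the boundary.

If $X$ has singularities on $bD$, a bounded function may fail to have even an $L^2$ extension \cite{DM1}. Alexandre and Mazzilli \cite{AM1} gave necessary conditions in terms of divided differences. For a smooth strictly convex domain of $\cc^2$ and a curve transversal to its boundary, they proved that these conditions are sufficient when $1\le q<\infty$, and that they yield an extension in $BMO$ when $q=\infty$. In \cite{AM2} they obtained $L^q$ and $BMO$ extensions for a class of transversal hypersurfaces in strictly pseudoconvex domains of $\cc^n$.

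We return to the setting of \cite{AM1}, replace $BMO$ by $L^\infty$, and remove every assumption on the boundary except convexity. \emph{Throughout, $D$ is an arbitrary bounded convex domain of $\cc^2$, and $X$ is an arbitrary analytic set of pure dimension one in a neighborhood of $\overline D$.} Thus $bD$ may have corners, points of infinite type and analytic discs, and $X$ may be singular or tangent to $bD$ at such points.

For $a\in D$ and $v\in\cc^2$, put
$$\tau(a,v)=\sup\{t>0:\ a+\lambda v\in D\text{ for }|\lambda|<t\},\qquad \|v\|_a=\frac1{\tau(a,v)}.$$
Then $\|\cdot\|_a$ is a norm. Its balls $\PP_t(a)=\{z:\|z-a\|_a<t\}$, which we call boxes, replace the Koranyi balls. We fix $\theta\in(0,\frac14]$. Our first theorem passes from the boxes to the whole domain.

\begin{theorem}\label{th1}
For each $q_0>0$ there is a linear operator $E$ with the following property. Let $q\in[q_0,\infty]$, $\psi\in L^q(D)$ and $g\in\oo(X\cap D)$. Assume that, for every $z\in D$, the restriction of $g$ to $X\cap\PP_\theta(z)$ has a holomorphic extension to $\PP_\theta(z)$ bounded by $\psi(z)$. Then $Eg$ is defined, it is a holomorphic extension of $g$ to $D$, and
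$$\|Eg\|_{L^q(D)}\le C\|\psi\|_{L^q(D)},$$
with $C$ independent of $g$ and $\psi$.
\end{theorem}

The local hypothesis can be tested on the values of $g$. If the points $z+\lambda_iv$ of $X\cap D$ are distinct, let $g_{z,v}[\lambda_1,\dots,\lambda_l]$ be the divided difference of $\lambda\mapsto g(z+\lambda v)$ at $\lambda_1,\dots,\lambda_l$. Set
$$c_k(g)=\sup|g_{z,v}[\lambda_1,\dots,\lambda_l]|\,\tau(z,v)^{l-1},$$
where $z\in D$, $v\ne0$, $l\le k$ and $|\lambda_i|<\theta\tau(z,v)$. This is the quantity $c_\infty(g)$ of \cite{AM1}, restricted to at most $k$ nodes.

\begin{theorem}\label{th2}
There is an integer $k$, depending only on $D$ and $X$, such that $g\in\oo(X\cap D)$ has a bounded holomorphic extension to $D$ if and only if $c_k(g)<\infty$. The least norm of an extension is comparable to $c_k(g)$.
\end{theorem}

For finite $q$ we use the function
$$g^\sharp(z)=\sup\big\{|g_{y,v}[\lambda_1,\dots,\lambda_l]|:\ l\le k,\ \|v\|_z=1,\ y+\lambda_iv\in X\cap\PP_\theta(z)\big\},$$
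with $\sup\emptyset=0$. It is lower semicontinuous.

\begin{theorem}\label{th3}
Let $0<q\le\infty$. With the same $k$, a function $g\in\oo(X\cap D)$ has a holomorphic extension in $L^q(D)$ if and only if $g^\sharp\in L^q(D)$. The least norm of an extension is comparable to $\|g^\sharp\|_{L^q(D)}$.
\end{theorem}

In both theorems the extension can be chosen linearly. For smooth curves we obtain Henkin's theorem with no regularity of the boundary. Let $r(a)=\max_{|v|=1}\tau(a,v)$, and let $dA$ be the area measure of $X$.

\begin{corollary}\label{cor}
Assume that $X$ is smooth and that its complex tangent line at each point of $X\cap bD$ meets $D$. Then every bounded holomorphic function on $X\cap D$ has a bounded holomorphic extension to $D$. For $0<q<\infty$, a function $g\in\oo(X\cap D)$ has a holomorphic extension in $L^q(D)$ if and only if $\int_{X\cap D}|g|^qr^2\,dA<\infty$.
\end{corollary}

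The operator $E$ is a division--interpolation formula of Berndtsson's type \cite{Be}, with a weight in the sense of \cite{BA,An1}. Its value at $z$ is a sum of contributions of boxes along $X$. Without finite type, arbitrarily many of them can be of the same size, and a size estimate cannot give a bounded extension. We show that such boxes form chains along which $D$ is close to a product and $X$ is close to a union of parallel lines, with \emph{summable} errors. We construct the kernel so that the troublesome term vanishes for an exact product.

The geometric arguments are two-dimensional, and we claim nothing in higher dimension. Our constants depend on $D$ and $X$. We do not know whether, for algebraic curves, they can be bounded in terms of the degree alone.

Section \ref{s2} contains the tools. The operator is constructed in Section \ref{s3}, and Theorem \ref{th1} is proved in Section \ref{s4}. Theorems \ref{th2} and \ref{th3} are deduced in Section \ref{s5}, and Corollary \ref{cor} in Section \ref{s6}.

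\section{Notations and tools}\label{s2}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $D$, $X$, $\theta$, and on the exponents $q$ and $N$ when they occur. We write $A\approx B$ if $A\lesssim B\lesssim A$. On a convex neighborhood of $\overline D$, we choose a holomorphic function $f$ which generates the ideal sheaf of $X$. For $a,z\in D$ we put
$$\br z_a=1+\|z-a\|_a,\qquad \delta(a)=\operatorname{dist}(a,bD),\qquad M(a)=\sup_{\PP_1(a)}|f|.$$
If $S\subset\cc$ is a bounded convex domain, $\phi_S$ is the signed distance to $bS$, positive in $S$. It is $1$-Lipschitz and increases with $S$.

\subsection{Boxes}
If $t=\|z-a\|_a>0$, the points $a\pm(z-a)/t$ lie in $\overline D$. Taking convex combinations with them gives
\begin{equation}\label{norms}
\|v\|_a\le\br z_a\|v\|_z,\qquad\text{and}\qquad \|v\|_z\le\frac{\|v\|_a}{1-t}\quad\text{if }t<1.
\end{equation}
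If $\ell$ is a complex linear form and $L=\mathrm{const}-\re\ell$ is positive on $D$, then
\begin{equation}\label{pos}
|\ell(v)|\le L(a)\|v\|_a\qquad(a\in D).
\end{equation}

Choose a complex linear form $\nu_a$ of Euclidean norm one such that $\re\nu_a(\cdot-a)<\delta(a)$ on $D$. Then
\begin{equation}\label{shape}
\|v\|_a\approx\frac{|\nu_a(v)|}{\delta(a)}+\frac{|v|}{r(a)},\qquad \vol\PP_1(a)\approx\delta(a)^2r(a)^2.
\end{equation}
The lower bound for $\|v\|_a$ follows from \eqref{pos} and the definition of $r$. The upper bound is clear if $r\le2\delta$. Otherwise take an orthonormal basis $u,u'$ with $\tau(a,u)=r$. Then $|\nu_a(u)|\le\delta/r$ and $|\nu_a(u')|\ge\frac12$. For $v=\alpha u+\beta u'$ we have $\|v\|_a\le|\alpha|/r+|\beta|/\delta$ and $|\beta|\le2|\nu_a(v)|+2|v|\delta/r$, which proves \eqref{shape}.

\subsection{Two properties of the curve}
The first is a Bernstein inequality. Deducing it from Noetherianity is a classical idea, which goes back to Bautin; see \cite{FY}.

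\begin{lemma}\label{bern}
There is an integer $d$ such that, for $0<t\le1$, $a,z\in D$ and $\|v\|_a\le1$,
$$|f(z)|+|df(z)v|\le C_t\br z_a^d\sup_{\PP_t(a)}|f|.$$
\end{lemma}

\begin{proof}
Let $p=(a,A)$, where $A$ is a $2\times2$ matrix, and write $F(p,\xi)=f(a+A\xi)=\sum c_\alpha(p)\xi^\alpha$ near $\xi=0$. Consider the compact set defined by $a\in\overline D$, $\|A\|\le2\operatorname{diam}D$, $|\xi|\le1$, $a+A\xi\in\overline D$, and a point $(p_0,\xi_0)$ of it. Let $I\subset\oo_{p_0}$ be the ideal generated by all the $c_\alpha$, and let $\mathfrak m$ be the maximal ideal.

For each $l$, the class of $F(\cdot,\xi)$ in the finite dimensional space $\oo_{p_0}/(I+\mathfrak m^l)$ is holomorphic in $\xi$ near the segment $[0,\xi_0]$. Its Taylor series at $0$ is zero, so it vanishes. By Krull's intersection theorem, $F\in I\oo_{(p_0,\xi_0)}$. Since $I$ is finitely generated, compactness gives $d$ such that
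$$|F|+|\partial_\xi F|\lesssim\max_{|\alpha|\le d}|c_\alpha|$$
on the whole compact set. Take for $A$ the matrix with columns $z-a$ and $v$, and $\xi=(1,0)$. Cauchy's inequalities on $\{|\xi_1|<t/(2\br z_a),\ |\xi_2|<t/2\}$ bound the $c_\alpha$.
\end{proof}

In particular there is $c_0>0$ with $\sup_{\PP_{1/8}(a)}|f|\ge2c_0M(a)$ for all $a$. We call $e$ \emph{admissible at} $a$ if
$$\|e\|_a=1,\qquad \max_{|\lambda|\le1/4}|f(a+\lambda e)|\ge c_0M(a).$$
Such vectors exist. The corresponding functions $f(a+\lambda e)/M(a)$ form a normal family on the unit disc, with no identically zero limit. Hence they have at most $k$ zeros in $\{|\lambda|\le\frac12\}$ for some integer $k\ge1$. This is the integer of Theorems \ref{th2} and \ref{th3}. For the same reason, given $t_0\in(0,\frac14]$, each of them satisfies
\begin{equation}\label{circle}
\min_{|\lambda|=t}|f(a+\lambda e)|\ge c(t_0)M(a)\quad\text{for some }t\in[t_0/2,t_0],
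\end{equation}
with $c(t_0)>0$ independent of $a$ and $e$.

The second property concerns the discrete curvature of three distinct points,
$$\mathcal K(p_1,p_2,p_3)=\frac{|\det(p_2-p_1,p_3-p_1)|}{|p_1-p_2||p_1-p_3||p_2-p_3|}.$$

\begin{lemma}\label{curv}
The set $X\cap\overline D$ is covered by finitely many sets $Y$ of the following kind. Either $Y$ lies in a complex line, or there are a point $p$ and $\sigma>1$ such that $\mathcal K(p_1,p_2,p_3)\approx\max_i|p_i-p|^{\sigma-2}$ on $Y$.
\end{lemma}

\begin{proof}
By compactness it suffices to cover one branch of $X$ at a point $p$. If it is not a line, it has a Puiseux expansion $y=\varphi(x)=cx^\sigma+\cdots$, with $c\ne0$ and $\sigma>1$, in unitary coordinates centered at $p$. Cover it by graphs over finitely many small narrow sectors, on each of which $|\varphi''|\approx|x|^{\sigma-2}$ and $\arg\varphi''$ varies by less than $1$. On such a graph, the Hermite--Genocchi formula gives
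$$\mathcal K\approx|\varphi[x_1,x_2,x_3]|=\Big|\int\varphi''\Big(\sum t_ix_i\Big)dt\Big|\approx\int\Big(\sum t_i|x_i|\Big)^{\sigma-2}dt,$$
where we integrate over the standard simplex. Since $\sigma-2>-1$, the last integral is comparable to $(\max|x_i|)^{\sigma-2}$.
\end{proof}

Here and below, $\max_i|p_i-p|^{\sigma-2}$ stands for $(\max_i|p_i-p|)^{\sigma-2}$.

\section{Construction of the extension operator}\label{s3}

In this section and the next, $g$ and $\psi$ satisfy the hypotheses of Theorem \ref{th1}.

\subsection{Covering and adapted coordinates}
Put $\rho=\theta/8$ and fix a sufficiently small $\kappa>0$, depending on $D,X,\theta$. Choose a maximal family $(a_j)$ for which the boxes $\PP_{\kappa/5}(a_j)$ are disjoint. By \eqref{norms}, the boxes $\PP_{\kappa/2}(a_j)$ cover $D$. We write $P_j=\PP_\kappa(a_j)$, and we abbreviate $a_j$ to $j$ in $\|\cdot\|_j$, $\br z_j$, $\delta_j$, $r_j$, $M_j$.

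We call $i$ a \emph{neighbor} of $j$ if $P_i\cap P_j\ne\emptyset$. In that case $a_i\in\PP_{3\kappa}(a_j)$, the two norms agree up to a factor $1+O(\kappa)$, and $M_i\approx M_j$. Comparison of volumes bounds the number of neighbors. We fix a smooth partition of unity $(\chi_j)$ with $\operatorname{supp}\chi_j\subset P_j$ and $|d\chi_j(v)|\lesssim\|v\|_j$.

Among the vectors $T$ with $\|T\|_j=1$, let $T_j$ minimize $\sup_{\PP_1(a_j)}|df(\cdot)T|$. After a rotation of $T_j$, we have $a_j+T_j\in bD$. A supporting hyperplane at this point gives a complex linear form $\ell_j$ such that
$$L_j:=1-\re\ell_j(\cdot-a_j)>0\ \text{ on }D,\qquad L_j(a_j+T_j)=0.$$
By \eqref{pos}, $|\ell_j|\le\|\cdot\|_j$, and so $\ell_j(T_j)=1$. Choose $e_j\in\ker\ell_j$ with $\|e_j\|_j=1$. The \emph{coordinates of index $j$} of points $\zeta$ and $z$ are defined by
$$\zeta=a_j+\xi_1T_j+\xi_2e_j,\qquad z=a_j+w_1T_j+w_2e_j.$$
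They satisfy $\max(|\xi_1|,|\xi_2|/2)\le\|\zeta-a_j\|_j\le|\xi_1|+|\xi_2|$. On $P_j$, sizes of forms and Lipschitz constants are measured in these coordinates.

Finally, let $S_j=\{\lambda:a_j+\lambda e_j\in D\}$, so that $\phi_{S_j}(0)=1$. Put $e_j'=e_j$ if $e_j$ is admissible at $a_j$. Otherwise let $e'_j$ be any admissible vector.

\subsection{A Lipschitz extension}
Let $H$ and $F\not\equiv0$ be holomorphic near the disc $\{|\lambda|\le\varrho\}$. With $m(t)=\min_{|\lambda|=t}|F|$, set
$$\Lambda(H,F,\varrho)=\frac{\int_0^\varrho(\varrho-t)m(t)^2\Big(\frac1{2\pi}\int_0^{2\pi}\frac HF(te^{i\alpha})\,d\alpha\Big)dt}{\int_0^\varrho(\varrho-t)m(t)^2\,dt}.$$
This expression is linear in $H$, and $\Lambda(FH,F,\varrho)=H(0)$. It is unchanged by a complex linear change of $\lambda$, if $\varrho$ is changed accordingly. The function $(m,u)\mapsto m^2/u$ is Lipschitz on $\{0\le m\le|u|\}$. Hence $\Lambda$ is Lipschitz in $(H,F,\varrho)$, for the supremum norms, as long as these data are bounded and the denominator is bounded below.

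By Cartan's Theorem B, $g$ has an extension $\hat g\in\oo(D)$. For $\zeta\in P_j$ put
$$U_j(\zeta)=\Lambda\big(\lambda\mapsto\hat g(\zeta+\lambda e_j'),\ \lambda\mapsto f(\zeta+\lambda e_j'),\ \rho\,\phi_{S_j}(\xi_2)\big),$$
and define
$$U=\sum\chi_jU_j,\qquad \tilde g=\hat g-fU,\qquad \omega=-\db U.$$
Then $\tilde g=g$ on $X\cap D$ and $\db\tilde g=f\omega$. Adding $fH$ to $\hat g$ adds $H$ to every $U_j$. Thus $\tilde g$ and $\omega$ depend only on $g$, and do so linearly.

For the same reason, on $P_j$ we may compute them with an extension $g_j$ of $g$ to $\PP_{4\rho}(a_j)$ in place of $\hat g$. We always do so, with $g_j$ of least supremum norm $\beta_j$. Note that
\begin{equation}\label{beta}
\beta_j\le\inf_{P_j}\psi,\qquad \beta_j=0\ \text{ if }X\cap\PP_{1/8}(a_j)=\emptyset.
\end{equation}
When $f$ is divided by $M_j$, the denominators in $\Lambda$ are bounded below, by \eqref{circle} with $t_0=\rho/2$ and because $\kappa$ is small. So for each neighbor $i$ of $j$, the size and the Lipschitz constant of $U_i$ on $P_i\cap P_j$ are $\lesssim\beta_j/M_j$. Consequently
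\begin{equation}\label{omega}
|\tilde g|\lesssim\beta_j,\qquad|\omega|\lesssim\beta_j/M_j\qquad\text{on }P_j.
\end{equation}

\subsection{The weight}
For a bounded convex domain $S\subset\cc$ and $y\in S$, let $\mu_{S,y}$ be the probability measure on $\cc$ whose density is proportional to
\begin{equation}\label{density}
p\longmapsto\big(\min\{-\phi_S(p)-\phi_S(y),\ 4\phi_S(y)-|p-y|\}\big)_+.
\end{equation}
This construction commutes with complex affine maps. The function \eqref{density} equals $\frac12\phi_S(y)$ at distance $\frac52\phi_S(y)$ from $y$, in the direction of a nearest boundary point. Its integral is therefore $\approx\phi_S(y)^3$. For $\zeta\in P_j$, the measure $\mu_{S_j,\xi_2}$ is Lipschitz in $\xi_2$ for the total variation norm, and is supported in
$$Z_j=\{p:\ |p|\le5,\ \phi_{S_j}(p)\le-\tfrac34\}.$$

Let $p\in Z_j$. There is a unimodular $u$ with $\re(u\lambda)\le\re(up)-\frac34$ on $S_j$. By the Hahn--Banach theorem, there is $c\in\cc$ with $\re u(w_2+cw_1)\le\re(up)-\frac34$ on $D$, and $|c|\le5$ by \eqref{pos}. We can therefore choose a number $c_j(p)$ \emph{of least modulus} such that
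\begin{equation}\label{pole}
n_{j,p}(w):=p-w_2-c_j(p)w_1\quad\text{satisfies}\quad|n_{j,p}|\ge\tfrac14\text{ on }D.
\end{equation}
We have $|c_j(p)|\le5$, and breaking ties lexicographically makes $c_j$ a Borel function. For $\zeta\in P_j$ and $z\in D$, put
\begin{align*}
K_j&=\frac{2-\xi_1}{2-w_1}\int\frac{n_{j,p}(\xi)}{n_{j,p}(w)}\,d\mu_{S_j,\xi_2}(p),\\
Q_j&=\int\left(\frac{d\xi_2+c_j(p)\,d\xi_1}{n_{j,p}(w)}+\frac{n_{j,p}(\xi)}{n_{j,p}(w)}\,\frac{d\xi_1}{2-w_1}\right)d\mu_{S_j,\xi_2}(p).
\end{align*}
They are holomorphic in $z$ and in $\xi_1$, and uniformly bounded and Lipschitz in $\xi$. Since $\re w_1<1$, we have $|2-w_1|\ge\max(1,|w_1|)$. Also $|w_2|\le|n_{j,p}(w)|+5+5|w_1|$. It follows that $|K_j|\lesssim\br z_j^{-1}$.

Following \cite{An1}, let $\iota$ be the interior product with $\sum(\zeta_i-z_i)\partial/\partial\zeta_i$, and let $\nabla=\iota-\db_\zeta$. This is an antiderivation with $\nabla^2=0$. A direct computation gives $\iota Q_j=1-K_j$. With $K=\sum\chi_jK_j$, $Q=\sum\chi_jQ_j$ and a large integer $N$, depending on $q_0$, we set
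$$W=(1-\nabla Q)^N=(K+\db Q)^N.$$
Then $\nabla W=0$, $K=1$ at $\zeta=z$, and $|W|\lesssim\br z_j^{2-N}$ on $P_j$.

\subsection{Definition of the operator}
The $(1,0)$-form $b=\int_0^1df(z+t(\zeta-z))\,dt$ satisfies $\iota b=f(\zeta)-f(z)$. By Lemma \ref{bern}, $|b|\lesssim M_j\br z_j^d$ on $P_j$. We define
$$Eg(z)=\frac1{(2\pi i)^2}\int_D(\tilde g+b\wedge\omega)\wedge W,$$
where only the part of bidegree $(2,2)$ is integrated. With $N'=N-d-2$, \eqref{omega} gives
\begin{equation}\label{size}
|Eg(z)|\lesssim\sum_j\beta_j\br z_j^{-N'}.
\end{equation}
We have $\br z_j\ge\delta(z)/\delta_j$ by \eqref{norms}, and $\beta_j\lesssim\delta_j^{-4/q}\|\psi\|_{L^q}$ by \eqref{beta}. For large $N$, the Euclidean coefficients of the integrand thus tend to $0$ as $\zeta\to bD$, locally uniformly in $z$. Hence $Eg$ is holomorphic.

We need a second expression for $Eg$. Fix $z$ and put, on $P_j$,
$$s_j=\frac{d\xi_1}{\xi_1-w_1}\ \text{ if }|w_1|\ge\tfrac12,\qquad s_j=\partial_\xi\log|\xi-w|^2\ \text{ otherwise}.$$
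The form $s=\sum\chi_js_j$ satisfies $\iota s=1$, $|s|\lesssim1+|\xi-w|^{-1}$ and $|\db s|\lesssim1+|\xi-w|^{-2}$.

\begin{lemma}\label{formula}
For $z\in D$,
$$Eg(z)=\tilde g(z)-\frac{f(z)}{(2\pi i)^2}\int_D\big(K^Ns\wedge\db s\wedge\omega+NK^{N-1}s\wedge\omega\wedge\db Q\big).$$
In particular, $Eg=g$ on $X\cap D$.
\end{lemma}

\begin{proof}
For a smooth form $s$ on $D\setminus\{z\}$ with the above properties, the Cauchy--Fantappi\`e form $B=s+s\wedge\db s$ satisfies $\nabla B=1-(2\pi i)^2[z]$, where $[z]$ is the Dirac current; see \cite[Section 2]{An1}. For $\Gamma=\tilde g+b\wedge\omega$ we have $\nabla\Gamma=-f(z)\omega$. Therefore
$$\nabla(B\wedge\Gamma\wedge W)=\Gamma\wedge W-(2\pi i)^2\tilde g(z)[z]+f(z)B\wedge\omega\wedge W.$$
This holds for locally Lipschitz $U$ and $Q$ by regularization and dominated convergence. In bidegree $(2,2)$, the left side is the $\db$ of a form whose coefficients tend to $0$ at $bD$. We test the identity against cutoff functions which exhaust $D$ and whose gradients are bounded in $L^1$. Such functions exist because $D$ is convex.
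\end{proof}

\section{Estimates of the extension operator}\label{s4}

Given $z\in D$ and $R\ge2$, we study the indices with $\br z_j\le R$. Powers of $R$ will be absorbed by the weight. So we write $A\preceq B$ if $A\le R^CB$, with $C$ depending only on $D,X,\theta$, and $A\asymp B$ if $A\preceq B\preceq A$. The word \emph{few} means ``at most $R^C$''. The \emph{type} of $j$ is the pair $(\lfloor\log_2\delta_j\rfloor,\lfloor\log_2r_j\rfloor)$.

\subsection{Counting boxes}

\begin{lemma}\label{class}
The indices with $\br z_j\le R$ split into few classes such that, for $i,j$ in the same class:
\begin{enumerate}[(i)]
\item if $r_j\le2r_i$ and $\delta_j\le2\delta_i$, then $\|\cdot\|_i\preceq\|\cdot\|_j$;
\item if $r_j\le r_i$ and $\delta_j\ge\delta_i$, then $\|v\|_j\asymp|\nu_{a_i}(v)|/\delta_j+|v|/r_j$.
\end{enumerate}
Moreover, few of these indices have a given type.
\end{lemma}

\begin{proof}
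Take $z$ as origin, so that $|a_j|\le Rr_j$. Write $\nu_j=\nu_{a_j}$ and choose a unit vector $u_j\in\ker\nu_j$. For a small constant $c_1$, we form few classes in which
$$|\nu_i-\nu_j|\le c_1/R,\qquad|a_i/r_i-a_j/r_j|\le c_1.$$
Put $\vartheta=|\nu_i(u_j)|=|\nu_j(u_i)|$. Then $\big||\nu_i(v)|-|\nu_j(v)|\big|\le\vartheta|v|$. In view of \eqref{shape}, both (i) and (ii) follow from
\begin{equation}\label{angle}
\vartheta\min(r_i,r_j)\lesssim R(\delta_i+\delta_j).
\end{equation}

To prove this, assume $r_j\le r_i$ and put $a=(r_j/r_i)a_i$. On $D$ we have $\re\nu_i\le R\delta_i$ and $\re\nu_j\le R\delta_j$. Also $|\nu_i(a)|\le R\delta_i$ and $|\nu_j(a_j)|\le R\delta_j$. By \eqref{shape} and convexity, $D$ contains discs of radius $cr_j$ centered at $a_j$ in the direction $u_j$, and at $a$ in the direction $u_i$. Hence
$$\re\nu_i(a_j)+cr_j\vartheta\le R\delta_i,\qquad\re\nu_j(a)+cr_j\vartheta\le R\delta_j.$$
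Adding these inequalities, we get
$$2cr_j\vartheta\le2R(\delta_i+\delta_j)+|(\nu_i-\nu_j)(a_j-a)|.$$
The component of $a_j-a$ along $u_i$ has length at most $c_1r_j$. The orthogonal component has length $|\nu_i(a_j-a)|\le R(\delta_i+\delta_j+\vartheta r_j)$. So the last term is at most $2c_1r_j\vartheta+c_1(\delta_i+\delta_j)$, and $c_1=c/2$ gives \eqref{angle}.

For the indices $i$ of one class and one type, the disjoint boxes $\PP_{\kappa/5}(a_i)$ have comparable volumes. By (i) they all lie in $\PP_{R^C}(a_j)$, where $j$ is any one of these indices. Hence there are few of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} for $q<\infty$]
Let $v_j=\vol P_j$. By \eqref{beta}, $\sum\beta_j^qv_j\lesssim\|\psi\|_{L^q}^q$. If $q\le1$, we use \eqref{size} and $\int_D\br z_j^{-N'q}dV(z)\lesssim v_j$, which holds when $N'q>4$.

Let $q>1$. By the Brunn--Minkowski inequality, $h(a)=(\vol\PP_1(a))^{1/4}$ is concave, and $h\approx(\delta r)^{1/2}$. Put $t_j=h(z)/h(a_j)$ and $\sigma=1/(2q)$. If $\br z_j\le R$, then $\delta_j\ge\delta(z)/R$ and $r_j\ge r(z)/R$. Summing over types and over dyadic values of $R$, Lemma \ref{class} gives $\sum t_j^\sigma\br z_j^{-N'}\lesssim1$. By H\"older's inequality,
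$$|Eg(z)|^q\lesssim\sum_j\beta_j^q\,t_j^{-\sigma(q-1)}\br z_j^{-N'}.$$
Let $\pi$ be the gauge of the convex set $D\cap\PP_R(a_j)$ with respect to $a_j$. On this set, concavity gives $t_j\ge1-\pi$. As $\sigma(q-1)\le\frac12$, the integral of $t_j^{-\sigma(q-1)}$ over it is $\lesssim R^4v_j$. Summing over dyadic $R$, we get $\|Eg\|_{L^q}^q\lesssim\sum\beta_j^qv_j$.
\end{proof}

\subsection{Chains}
A \emph{chain} is a finite set of indices which can be relabelled $0,\dots,J$ so that $\|\cdot\|_i\preceq\|\cdot\|_j$ for all $i\le j$, and $\delta_{j+1}r_{j+1}\le\frac12\delta_jr_j$.

\begin{lemma}\label{chain}
Every finite set of indices satisfying $\br z_j\le R$ and $X\cap\PP_{1/8}(a_j)\ne\emptyset$ is a union of few chains.
\end{lemma}

\begin{proof}
Choose $p_j\in X\cap\PP_{1/8}(a_j)$, and let $L=\lceil C_0\log_2R\rceil$ with $C_0$ large. After splitting into few subsets, we may assume that the indices are in one class of Lemma \ref{class}, that the $p_j$ are in one set $Y$ of Lemma \ref{curv}, and that the types are distinct and congruent modulo $L$. Order the types coordinatewise. By Lemma \ref{class}(i), totally ordered subsets are chains. By Dilworth's theorem \cite{Di}, a finite ordered set without six pairwise incomparable elements is a union of five totally ordered sets.

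Suppose then that $0,\dots,5$ are pairwise incomparable, labelled so that $r_{j+1}\le2^{1-L}r_j$ and $\delta_j\le2^{1-L}\delta_{j+1}$. Take unitary coordinates $(x,y)$ centered at $z$, with $dy=\nu_{a_0}$. By Lemma \ref{class}(ii),
$$\|(x,y)\|_j\asymp|x|/r_j+|y|/\delta_j.$$
So $p_j=(x_j,y_j)$ satisfies $|x_j|\preceq r_j$ and $|y_j|\preceq\delta_j$. By \eqref{norms},
$$\|(1,0)\|_5\le\br{p_j}_5\|(1,0)\|_{p_j},\qquad\|(0,1)\|_0\le\br{p_j}_0\|(0,1)\|_{p_j}.$$
This gives $r_j\preceq r_5+|x_j|$ and $\delta_j\preceq\delta_0+|y_j|$. For large $C_0$ we conclude that $|x_j|\asymp r_j$ and $|y_j|\asymp\delta_j$ for $1\le j\le4$, with exponents independent of $C_0$.

Since $\delta_j\le r_j$, we have $|p_i-p_j|\asymp r_i$ for $1\le i<j\le4$. For $l=3,4$, the term $x_1y_l$ dominates in $\det(p_2-p_1,p_l-p_1)$. Thus
$$\mathcal K(p_1,p_2,p_l)\asymp\frac{\delta_l}{r_1r_2},$$
and $Y$ does not lie in a line. But $|p_l-p_2|\le|p_1-p_2|$, so Lemma \ref{curv} shows that the two curvatures are comparable. Hence $\delta_3\asymp\delta_4$, which is false for large $C_0$.
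\end{proof}

\subsection{The uniform estimate}
We now assume $q=\infty$ and $\|\psi\|_{L^\infty}\le1$, so that $\beta_j\le1$. Put
$$I_j=M_j\int_{P_j}\big(|s\wedge\db s\wedge\omega|+|s\wedge\omega\wedge\db Q|\big).$$
These numbers do not depend on $N$. We have $I_j\lesssim1$, and $I_j=0$ unless $X$ meets $\PP_{1/8}(a_j)$.

\begin{proposition}\label{key}
For every $M>0$, the sum of the $I_j$ over the indices with $\br z_j\le R$ and $M\le M_j\le2M$ is $\preceq1$.
\end{proposition}

\begin{proof}
By Lemma \ref{chain}, it suffices to treat a chain $0,\dots,J$ of such indices, with $X\cap\PP_{1/8}(a_j)\neq\emptyset$. We are free to discard few indices and to split the chain into few subchains. Below, $i$ denotes a neighbor of an index $j$ of the chain.

\smallskip
\emph{Step 1: the shape of the boxes.} On $\PP_1(a_i)$ we have $\br\cdot_0\preceq1$. So Lemma \ref{bern} gives
\begin{equation}\label{lip}
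|df(\cdot)v|\preceq M\|v\|_0\quad\text{on }\PP_1(a_i).
\end{equation}
On $\PP_1(a_J)$, the function $f$ has a zero and its supremum is at least $M$. Hence there is $e$ with $\|e\|_J=1$ and $\|e\|_0\succeq1$. Then $\|e\|_j\asymp1$ for all $j$. Choose a unit vector $e^\perp$ orthogonal to $e$ for a Hermitian norm comparable to $\|\cdot\|_0$, and write points as $z+xe^\perp+ye$. With $\eps_j=\delta_jr_j/(\delta_0r_0)\le2^{-j}$, we claim that
\begin{equation}\label{needle}
\|(x,y)\|_j\asymp|x|/\eps_j+|y|.
\end{equation}
Indeed, $|y|\preceq1$ on the unit ball of $\|\cdot\|_j$, and $\|e\|_j\asymp1$. So \eqref{needle} holds with $\eps_j$ replaced by the maximum of $|x|$ on that ball. Comparing its volume with that of the unit ball of $\|\cdot\|_0$ shows that this maximum is $\asymp\eps_j$.

\smallskip
\emph{Step 2: the vectors $T_i$.} We have $\|e^\perp\|_i\asymp1/\eps_j$. By \eqref{lip} and the minimality of $T_i$,
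\begin{equation}\label{flat}
|df(\cdot)T_i|\preceq\eps_jM\quad\text{on }\PP_1(a_i).
\end{equation}
Let $A=\sup_{\PP_1(a_i)}|df(\cdot)e|$. As $|x(T_i)|\preceq\eps_j$, we get $|y(T_i)|A\preceq\eps_jM$. Since $f$ has a zero in $\PP_1(a_i)$, we also have $M\preceq A+\eps_jM$. Together with $|y(T_i)|\preceq1$, this gives
\begin{equation}\label{T}
|y(T_i)|\preceq\eps_j.
\end{equation}

\smallskip
\emph{Step 3: the forms $\ell_i$.} We prove that
\begin{equation}\label{gamma}
\gamma_j:=\eps_j+\max_i\big(|\ell_i(e)|+L_i(z)\big)\quad\text{satisfies}\quad\sum_j\gamma_j\preceq1.
\end{equation}
Let $i=i(j)$ realize the maximum. For this step only, we discard few indices and split the chain so that any two of the points $a_{i(j)}$, $a_{i(j)}+T_{i(j)}$ have $y$-coordinates within $(2\max_j\|e\|_{i(j)})^{-1}$ of each other. This is possible by \eqref{T}. We also move the origin to the last point $o$ among the $a_{i(j)}$ of the subchain.

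Put $h_j=L_i(o)$. By \eqref{pos}, $|\ell_i(v)|\le h_j\|v\|_o$, so $|\ell_i(e)|+L_i(z)\preceq h_j$. Write $a_i+T_i=(x_j,y_j)$ and $L_i(x,y)=L_i(0,y)-\re(n_jx)$. Then $|x_j|\preceq\eps_j$, $|n_j|\preceq1/\eps_j$, and $h_j/2\le L_i(0,y_l)\le2h_j$ for all $l$. The function $L_i$ vanishes at $(x_j,y_j)$ and is nonnegative at $(x_l,y_l)$. Therefore
$$\re(n_jx_j)\ge h_j/2,\qquad\re(n_jx_l)\le2h_j.$$
Group the indices according to $j\bmod4$ and to the integer $m$ with $2^{-m-1}<|x_j|/\eps_j\le2^{-m}$. In one group, $|x_l|\ge8|x_j|$ for $l<j$. With $u_j=x_j/|x_j|$ and $n'_j=n_j/|n_j|$, we obtain
$$t_j:=\re(n_j'u_j)>0,\qquad\re(n_j'u_l)\le t_j/2\quad(l<j),\qquad h_j\preceq2^{-m}t_j.$$

The arc $\{u:\re(n_j'u)>t_j/2\}$ of the unit circle has length greater than $2$. It contains no earlier $u_l$, and it contains $u_j$ at angular distance at least $t_j/2$ from its ends. Move from $u_j$ towards the farther end, by an angle between $(1-t_j)/2$ and $1/2$. The points reached are within $1/2$ of $u_j$, and farther than $1/2$ from every earlier $u_l$. These sets of points are thus disjoint for different $j$, and $\sum t_j\le4\pi$ in each group. Summing over $m$, with $2^{-m}\preceq1$, proves \eqref{gamma}.

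\smallskip
\emph{Step 4: normalization.} We return to the coordinates of Step 1. Consider the affine map from the coordinates of index $i$ to $(x/\eps_j,y)$. Its coefficients and those of its inverse are $\preceq1$. By \eqref{T} and the definition of $\gamma_j$, the off-diagonal entries of its matrix are $\preceq\gamma_j$.

Let $\eta=R^{-C_1}$ with $C_1$ large. The exponents in the pointwise estimates below do not depend on $C_1$, so quantities which are $\preceq\eta$ are as small as we need. Only the numbers of subchains and of discarded indices depend on $C_1$.

Discard the indices with $\gamma_j>\eta$. Split the chain so that $\eps_{j+1}\le\eta\eps_j$, and so that the coefficients of the above maps, for $i=j$, agree to within $\eta$. After a linear change of $x$ and an affine change of $y$, with factors $\asymp1$, there is $\alpha\in\cc$ with $|\alpha|\preceq1$ such that
$$(\hat x,y):=(x/\eps_j-\alpha,\ y)$$
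differs from the coordinates of index $j$ by an affine map with coefficients $\preceq\eta$. In the coordinates of a neighbor $i$, we then have
\begin{equation}\label{diag}
\hat x=\hat x_i+\lambda_1\xi_1+\lambda_3\xi_2,\qquad y=y_i+\lambda_2\xi_2+\lambda_4\xi_1.
\end{equation}
Here $\hat x_i,y_i$ are small, $|\lambda_1|,|\lambda_2|$ are close to $1$, and $|\lambda_3|,|\lambda_4|\preceq\gamma_j$.

Put $S(x)=\{y:(x,y)\in D\}$, $\Sigma_j=S(\alpha\eps_j)$ and $\phi_j=\phi_{\Sigma_j}$. The functions $\phi_j$ are $1$-Lipschitz, and $\phi_j(0)$ is close to $1$. By one more splitting, we may assume that they differ by at most $1/100$ on $\{|y|\le10\}$. Relabel the subchain $0,\dots,J$, and rescale $x$ and the $\eps_j$ together so that $\eps_0=1$. The numbers $\gamma_j$ are kept unchanged. It suffices to estimate $I_j$ for $3\le j<J$.

\smallskip
\emph{Step 5: the slices are almost monotone.} If $1\le l<J$, $|x/\eps_l-\alpha|\le\frac12$ and $|x'|\le(|\alpha|+1)\eps_{l+1}$, then
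\begin{equation}\label{mono}
(1-\eps_l)S(x')\subset S(x).
\end{equation}
Indeed, $x=(1-\eps_l)x'+\eps_lx''$ with $|x''-\alpha|\le\frac34$. So $(x'',0)\in\PP_1(a_0)\subset D$, and convexity applies.

Let $\tilde S_i=y_i+\lambda_2S_i$ be the slice of $D$ by the line $a_i+\cc e_i$, parametrized by $y$. On this line, $|\hat x|\le\frac12$ as long as $|y|\le100$. So in the disc $\{|y|\le100\}$, \eqref{mono} gives
$$(1-\eps_j)\Sigma_{j+1}\subset\tilde S_i\subset(1-\eps_{j-1})^{-1}\Sigma_{j-1}.$$
For $|y|\le10$, the signed distances from $y$ to the boundaries of these sets are attained inside that disc. Hence, with an absolute constant $C_2$,
\begin{equation}\label{sandwich}
\phi_{j+1}-C_2\eps_{j-1}\le\phi_{\tilde S_i}\le\phi_{j-1}+C_2\eps_{j-1}\quad\text{on }\{|y|\le10\}.
\end{equation}
Let $\Delta_j(y)\ge0$ be the difference of the two bounds in \eqref{sandwich}. By telescoping, $\sum_j\Delta_j(y)\lesssim1$. Put $\gamma_j'=\gamma_j+\eps_j/\eps_2$, which is at most $2\eta$, and
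$$\mathcal E_j(y)=\gamma_j'+\Delta_j(y)+\int_{|p|\le10}\Delta_j(p)\,dV(p).$$
Then $\sum_j\mathcal E_j(y)\preceq1$ for $|y|\le10$.

\smallskip
\emph{Step 6: the numbers $c_i(p)$.} Let $p\in Z_i$ and $y_p=y_i+\lambda_2p$, so that $|y_p|\le6$. By \eqref{sandwich} and the last splitting, $\phi_1(y_p)\le-\frac35$. By \eqref{mono} with $l=1$, the bidisc $\{|x|<\eps_2,\ |y-y_p|<\frac12\}$ does not meet $D$. Separating these convex sets, we find $(m_1,m_2)\ne0$ with
$$\re\big(m_1x+m_2(y-y_p)\big)\ge|m_1|\eps_2+|m_2|/2\quad\text{on }D.$$
At the point $(\alpha\eps_j,0)\in D$, where $|\alpha|\eps_j\le\eps_2/2$, this yields $|m_1|\le11|m_2|/\eps_2$. So $|y_p-y-c'x|\ge\frac12$ on $D$, for some $c'$ with $|c'|\le11/\eps_2$.

Substitute \eqref{diag} and $x=\eps_j(\alpha+\hat x)$, and divide by the coefficient of $-\xi_2$. We get $|p'-\xi_2-c\xi_1|\ge\frac25$ on $D$, with $|p'-p|+|c|\preceq\gamma_j'$. Thus $c$ competes in \eqref{pole}, and by minimality
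\begin{equation}\label{c}
|c_i(p)|\preceq\gamma_j'.
\end{equation}

\smallskip
\emph{Step 7: the kernel.} We work on $P_j$ in the coordinates $(\hat x,y)$, and write $\db_1$ for the derivative with respect to the conjugate of $\hat x$. By \eqref{diag}, $\db_1$ is a combination of $\partial/\partial\overline\xi_1$ and $\partial/\partial\overline\xi_2$, whose coefficients are respectively $\lesssim1$ and $\preceq\gamma_j$. Also $|d\xi_1(\partial_y)|\preceq\gamma_j$.

Since $L_i(z)\le\eta$, we have $|w_1|\ge\frac12$ for every neighbor $i$. So $s$ and $\db s$ are bounded, and the coefficient $s_y$ of $dy$ in $s$ satisfies
\begin{equation}\label{e1}
|s_y|+|\db s_y|\preceq\gamma_j.
\end{equation}

By \eqref{flat}, which now reads $|\partial f/\partial\xi_1|\preceq\gamma_jM$, and by the choice of $c_0$, the vector $e_i$ is admissible. Thus $e_i'=e_i$. Consider the three arguments of $\Lambda$ in $U_i$. The first enters linearly and is holomorphic in $\xi_1$. The second has $\xi_1$-derivative $\preceq\gamma_jM$. The third does not depend on $\xi_1$. Hence $|\db_1U_i|\preceq\gamma_j/M$ almost everywhere.

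By scale invariance, $U_i$ can also be computed with the vector $e_i/\lambda_2=(\lambda_3/\lambda_2,1)$ and the radius $\rho\,\phi_{\tilde S_i}(y-\lambda_4\xi_1)$. The Lipschitz property of $\Lambda$ and \eqref{sandwich} then give $|U_i-U_j|\preceq\mathcal E_j(y)/M$. Since $\sum_i\db_1\chi_i=0$, we obtain
\begin{equation}\label{e2}
|\db_1U|=\Big|\sum_i(U_i-U_j)\db_1\chi_i+\chi_i\db_1U_i\Big|\preceq\mathcal E_j(y)/M.
\end{equation}

Finally, $Q_i$ is Lipschitz and holomorphic in $\xi_1$, so $|\db_1Q_i|\preceq\gamma_j$. By \eqref{diag}, \eqref{c} and $|w_1|\lesssim R$,
$$|\lambda_2n_{i,p}(w)-(y_p-y(z))|\preceq\gamma_j'\qquad(p\in Z_i).$$
In particular $|y_p-y(z)|\ge\frac18$. So, up to an error $\preceq\gamma_j'$, the coefficient of $dy$ in $Q_i$ is
$$\int\frac{d\mu_{\tilde S_i,\,y-\lambda_4\xi_1}(t)}{t-y(z)}.$$
By \eqref{density} and \eqref{sandwich}, the measures belonging to two neighbors differ by $\preceq\mathcal E_j(y)$ in total variation. As in \eqref{e2}, the coefficient $Q_y$ of $dy$ in $Q$ therefore satisfies
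\begin{equation}\label{e3}
|\db_1Q_y|\preceq\mathcal E_j(y).
\end{equation}

Now \eqref{e1} gives $|s\wedge\db s|\preceq\gamma_j$. Moreover
$$|s\wedge\omega\wedge\db Q|\lesssim|s_y|/M+|\db U\wedge\db Q_y|\lesssim|s_y|/M+|\db_1U|+|\db_1Q_y|/M.$$
By \eqref{e1}, \eqref{e2} and \eqref{e3}, $I_j\preceq\int_{|y|\le10}\mathcal E_j(y)\,dV(y)$. The sum of these integrals is $\preceq1$ by Step 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} for $q=\infty$]
By Lemma \ref{formula} and \eqref{omega},
$$|Eg(z)|\lesssim1+\sum_j\frac{|f(z)|}{M_j}\br z_j^{1-N}I_j.$$
Consider the indices with $R/2\le\br z_j\le R$. By Lemma \ref{bern}, they satisfy $|f(z)|/M_j\lesssim R^d$. Group them according to the dyadic size of $M_j$, apply Proposition \ref{key} to each group, and sum the resulting geometric series. Their contribution is $\lesssim R^{C+d+1-N}$, with $C$ independent of $N$. For large $N$ this is summable over $R=2,4,8,\dots$
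\end{proof}

\section{Local extension and divided differences}\label{s5}

As in \cite{AM1}, local extensions come from interpolation on parallel lines.

\begin{lemma}\label{local}
There is $\theta'\in(0,\theta/2)$ such that, for all $g\in\oo(X\cap D)$ and $z\in D$, the restriction of $g$ to $X\cap\PP_{\theta'}(z)$ has a holomorphic extension to $\PP_{\theta'}(z)$ bounded by $Cg^\sharp(z)$.
\end{lemma}

\begin{proof}
Let $e$ be admissible at $z$, and choose $t$ by \eqref{circle} with $t_0=\theta/2$. If $\theta'$ is small and $\zeta\in\PP_{\theta'}(z)$, then $|f(\zeta+\lambda e)|\gtrsim M(z)$ for $|\lambda|=t$. By Rouch\'e's theorem there are at most $k$ zeros inside this circle. The function
$$H(\zeta)=\hat g(\zeta)-\frac{f(\zeta)}{2\pi i}\int_{|\lambda|=t}\frac{\hat g(\zeta+\lambda e)}{f(\zeta+\lambda e)}\,\frac{d\lambda}\lambda$$
is holomorphic and extends $g$.

Because $f$ is reduced, the zeros are simple for a dense set of $\zeta$. For such $\zeta$, Cauchy's formula shows that $H(\zeta)$ is unchanged when $\lambda\mapsto\hat g(\zeta+\lambda e)$ is replaced by its interpolation polynomial at these zeros. By Newton's formula, that polynomial is $\lesssim g^\sharp(z)$ on $\{|\lambda|\le t\}$. Hence $|H(\zeta)|\lesssim g^\sharp(z)$.
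\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Sufficiency follows from Lemma \ref{local} and Theorem \ref{th1}, applied with $\theta'$ and $\psi=Cg^\sharp$.

Conversely, let $G\in\oo(D)$ extend $g$. The Hermite--Genocchi formula and Cauchy's inequalities give $g^\sharp(z)\lesssim\sup_{\PP_{1/3}(z)}|G|$, which settles the case $q=\infty$. For $q<\infty$, the submean inequality gives
$$g^\sharp(z)^q\lesssim\frac1{\vol\PP_1(z)}\int_{\PP_{1/2}(z)}|G|^q\,dV.$$
If $y\in\PP_{1/2}(z)$, then $z\in\PP_1(y)$ and the two norms are comparable, by \eqref{norms}. So Fubini's theorem yields $\|g^\sharp\|_{L^q}\lesssim\|G\|_{L^q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Clearly $c_k(g)\le\sup g^\sharp$, which gives necessity. If $y,y'\in\PP_{\theta/3}(z)$, then $y'\in\PP_\theta(y)$ by \eqref{norms}. Taking one of the nodes as base point, we see that the function $g^\sharp$ defined with $\theta/3$ is $\lesssim c_k(g)$. We apply Theorem \ref{th3} with this radius.
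\end{proof}

\section{Examples}\label{s6}

\subsection{Smooth transversal curves}
We prove Corollary \ref{cor}. Under its hypotheses, no supporting form of $D$ at a point of $X\cap bD$ vanishes on the tangent line of $X$. By compactness, $|df(a)\wedge\nu_a|\gtrsim1$ for $a\in X\cap D$ near $bD$. Away from $bD$ we have $\delta\approx r\approx1$. In both cases \eqref{shape} gives, for $a\in X\cap D$,
$$\sup_{\|v\|_a=1}|df(a)v|\gtrsim r(a)\gtrsim M(a),\qquad\|v\|_a\approx|v|/\delta(a)\ \text{ for $v$ tangent to $X$}.$$
Use affine coordinates centered at $a$ in which $\|\cdot\|_a$ is comparable to the Euclidean norm. There $f/M(a)$ is bounded, and its gradient at $a$ is bounded below. By the implicit function theorem there is a fixed $t>0$ such that $X\cap\PP_t(a)$ lies in a graph of bounded slope, over a disc of fixed radius, contained in $X\cap\PP_{1/4}(a)$. This graph has area $\approx\delta(a)^2$.

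After decreasing $t$, we extend $g$ to $\PP_t(a)$ by projecting onto the graph, and apply the submean inequality on the graph. Theorem \ref{th1} then applies with $\theta=t/3$. For $q=\infty$ we take $\psi=\sup|g|$. For $q<\infty$ we take
$$\psi(z)^q=C\delta(z)^{-2}\int_{X\cap\PP_{1/2}(z)}|g|^q\,dA,$$
and Fubini's theorem with \eqref{shape} gives $\|\psi\|_{L^q}^q\lesssim\int_{X\cap D}|g|^qr^2\,dA$.

Conversely, for $G\in\oo(D)$ and $a\in X\cap D$,
$$|G(a)|^qr(a)^2\lesssim\delta(a)^{-2}\int_{\PP_{t/3}(a)}|G|^q\,dV.$$
For fixed $y$, the points $a\in X\cap D$ with $y\in\PP_{t/3}(a)$ lie in one such graph, of area $\lesssim\delta(y)^2$. Integrating in $a$ completes the proof.\qed

\subsection{A tangent curve}
The transversality in Corollary \ref{cor} cannot be omitted. Let $D=\{|z_1|<1,\ |z_2-1|<1\}$ and $X=\{z_2=z_1^2\}$. Since $\re z_1\ne0$ on $X\cap D$, the function $g=\operatorname{sign}\re z_1$ is bounded and holomorphic there. Take $z=(0,t^2)$ with $t>0$ small, and $v=(1,0)$. Then $\tau(z,v)=1$ and $g_{z,v}[t,-t]=1/t$. Thus $c_2(g)=\infty$, and $g$ has no bounded holomorphic extension.

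\begin{thebibliography}{99}
\bibitem{AAC} K. Adachi, M. Andersson, H. R. Cho, \emph{$L^p$ and $H^p$ extensions of holomorphic functions from subvarieties of analytic polyhedra}, Pacific J. Math. 189 (1999).
\bibitem{Al} W. Alexandre, \emph{Probl\`emes d'extension dans les domaines convexes de type fini}, Math. Z. 253 (2006).
\bibitem{AM1} W. Alexandre, E. Mazzilli, \emph{Extension of holomorphic functions defined on singular analytic spaces with growth estimates}, arXiv:1101.4200.
\bibitem{AM2} W. Alexandre, E. Mazzilli, \emph{Extension of holomorphic functions defined on singular complex hypersurfaces with growth estimates in strictly pseudoconvex domains of $\cc^n$}, arXiv:1802.04033.
\bibitem{Am} E. Amar, \emph{Extension de fonctions holomorphes et courants}, Bull. Sci. Math. 107 (1983).
\bibitem{An1} M. Andersson, \emph{Integral representation with weights I}, Math. Ann. 326 (2003).
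\bibitem{An2} M. Andersson, \emph{$L^p$-estimates of extensions of holomorphic functions defined on a non-reduced subvariety}, arXiv:2004.07152.
\bibitem{Be} B. Berndtsson, \emph{A formula for interpolation and division in $\cc^n$}, Math. Ann. 263 (1983).
\bibitem{BA} B. Berndtsson, M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982).
\bibitem{Cu} A. Cumenge, \emph{Extension dans des classes de Hardy de fonctions holomorphes et estimations de type ``mesures de Carleson'' pour l'\'equation $\db$}, Ann. Inst. Fourier 33 (1983).
\bibitem{DM1} K. Diederich, E. Mazzilli, \emph{A remark on the theorem of Ohsawa--Takegoshi}, Nagoya Math. J. 158 (2000).
\bibitem{DM2} K. Diederich, E. Mazzilli, \emph{Extension of bounded holomorphic functions in convex domains}, Manuscripta Math. 105 (2001).
\bibitem{Di} R. P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. 51 (1950).
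\bibitem{FY} J.-P. Fran\c{c}oise, Y. Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. 146 (1997).
\bibitem{He} G. M. Henkin, \emph{Continuation of bounded holomorphic functions from submanifolds in general position to strictly pseudoconvex domains}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).
\bibitem{Ja} M. Jasiczak, \emph{Extension and restriction of holomorphic functions on convex finite type domains}, Illinois J. Math. 54 (2010).
\end{thebibliography}
\end{document}
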